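\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A single-scale proof of the power-law localization]{A Single-scale Proof of the Power-law Localization for Random Operators on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shi's power-law localization theorem for random operators on $\Z^d$ with hopping $|m-n|^{-r}$ and $\rho$-H\"older continuous potentials. The proof has no induction on scales and applies whenever $r>d+2d/\rho$.
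\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{And58} predicted that strong disorder traps a quantum particle on a lattice. In arbitrary dimension, the first proofs of pure point spectrum came from the multi-scale analysis (MSA) of Fr\"ohlich-Spencer \cite{FS83}; see \cite{FMSS85,SW86,vDK89}. The MSA also covers H\"older continuous single-site distributions, which may be singular \cite{CKM87}.

The fractional moment method (FMM) of Aizenman-Molchanov \cite{AM93} is much shorter, and it allows a hopping that decays like $|m-n|^{-r}$. However, \cite{AM93} reaches pure point spectrum through the Simon-Wolff criterion \cite{SW86}, and so requires absolute continuity. For distributions that are only H\"older continuous of order $\rho$, Shi \cite{Shi21} proved localization at large disorder when $r\geq\max\{100d/\rho+23d,331d\}$, with eigenfunctions decaying like $|n|^{-r/600}$. That proof is an MSA in the Sobolev matrix norms of Berti-Bolle \cite{BB13}. Jian-Sun \cite{JiSu21} built on it to obtain dynamical localization. Recently Jiang-Shi \cite{JS26} reached the range $r>d/\rho$ by another multi-scale construction, based on iterated Schur complements and size estimates for resonant components.

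In this paper we prove the theorem of \cite{Shi21} in full, with no multi-scale argument. We need only $r>d+2d/\rho$, and we obtain every decay exponent below $r-d-2d/\rho$, together with dynamical localization. We do not reach the whole range of \cite{JS26}; our aim is simplicity. The proof uses no separate Wegner estimate, decoupling lemma or generalized eigenfunctions. Apart from basic operator theory, the only result quoted is Wiener's theorem on Fourier transforms of measures.

The idea is to shorten the hopping before taking fractional moments. To study two sites at distance $L$, we delete all hops longer than $\ell=L^\theta$, where $\theta<1$. The fractional moments of the new operator decay \emph{exponentially} on the scale $\ell$, so they are smaller than any power of $L$ at distance $L/3$. The deleted hops have norm $O(\ep)$ with $\ep=\ell^{d-r}$, and they do no harm if energies are resolved only up to $\ep$. It remains to see that two independent cubes are rarely resonant at the same energy. This follows from the same fractional moment bound.

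Several ingredients are known. The bound in \S4 is the large disorder estimate of \cite{AM93}, proved by removing one site at a time as in Hundertmark \cite{Hun08} and Schenker \cite{Sch15}; see \cite{DMR24} for long-range hopping. Testing one cube at the eigenvalues of an independent cube is the device of \cite{vDK89}. Closest to \S3 are the passages from fixed-energy bounds to localization in \cite{ETV10,ESS14,Chu14}, written for short-range operators, and the two-cube correlator estimate of Germinet-Klein \cite{GK01}. The use of correlators in \S5 goes back to \cite{KS80,Aiz94}. Splitting a power-law interaction into a finite-range part and a tail is familiar from propagation bounds, e.g.\ \cite{FGCG15}. What we add is the use of this splitting, at a length tied to the distance, to pass from fractional moments to localization.

In \S2 we state a correlator estimate (Theorem \ref{cthm}) and the localization result (Theorem \ref{mthm} and Corollary \ref{shi}). We prove the correlator estimate in \S3, check its hypothesis in \S4, and deduce localization in \S5. The appendix records three elementary inequalities.

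\section{Main Results}

\subsection{Random Operators with Polynomial Hopping}
Write $|n|=\max_i|n_i|$ for $n\in\Z^d$, and fix $r>d$. Let $\T(m,n)=|m-n|^{-r}$ for $m\neq n$ and $\T(n,n)=0$. Let $V(n)=V_\omega(n)$, $n\in\Z^d$, be i.i.d.\ random variables whose law $\mu$ is supported in $[-M,M]$. After discarding a null set, $|V_\omega(n)|\leq M$ for all $\omega$ and $n$. We consider
\begin{equation*}
H=H_\omega=\lambda^{-1}\T+V_\omega\quad\text{on }\ell^2(\Z^d),\qquad\lambda\geq1 .
\end{equation*}
The symbol $\|\cdot\|$ denotes the $\ell^2$ norm or the operator norm, and $B(m,n)=\langle\delta_m,B\delta_n\rangle$. Inner products are linear in the second argument.

For $\ell\geq1$, let $\T_\ell(m,n)=\T(m,n)$ if $|m-n|\leq\ell$, and $\T_\ell(m,n)=0$ otherwise. Schur's test and \eqref{a1} give
\begin{equation}\label{tail}
\|\T\|,\ \|\T_\ell\|\leq\tau:=\sum_{n\neq0}|n|^{-r},\qquad \|\T-\T_\ell\|\leq C(r,d)\,\ell^{d-r}.
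\end{equation}

\subsection{Correlator Estimate}
For a finite set $\Lambda\subset\Z^d$, let $R_\Lambda$ be the restriction to $\Lambda$. For $z\in\C\setminus\R$, define on $\ell^2(\Lambda)$
\begin{equation*}
H^\ell_\Lambda=R_\Lambda(\lambda^{-1}\T_\ell+V)R_\Lambda,\qquad G^\ell_\Lambda(z)=(H^\ell_\Lambda-z)^{-1}.
\end{equation*}
Vectors in $\ell^2(\Lambda)$ are extended by zero to $\Z^d$. For $0<s<1$ and $K<\infty$, consider the following property.
\begin{itemize}
\item[(\textbf{P})] For all $\ell\geq1$, all finite $\Lambda\subset\Z^d$, all $x\in\Lambda$ and all $z\in\C\setminus\R$,
\begin{equation*}
\E\sum_{n\in\Lambda}e^{|n-x|/\ell}\,|G^\ell_\Lambda(z)(n,x)|^s\leq K .
\end{equation*}
\end{itemize}

\begin{thm}\label{cthm}
Assume {\rm(\textbf{P})}, and let $0<\beta<r-d$. Then there are nonnegative random variables $Q(x,y)=Q(y,x)$, $x\neq y$, such that
\begin{equation}\label{qmom}
\E\,Q(x,y)^s\leq C(K,s,\beta,M,r,d)\,|x-y|^{d-s\beta}
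\end{equation}
and, for every $\omega$,
\begin{equation}\label{qdom}
|B(x,y)|\leq Q(x,y)\quad\text{whenever }\|B\|\leq1\text{ and }BH_\omega=H_\omega B.
\end{equation}
\end{thm}

\begin{rem}
One may take $B=f(H_\omega)$ with $|f|\leq1$, so $Q$ dominates the usual eigenfunction correlator. One may also take the projection onto a single eigenfunction.
\end{rem}

\subsection{Power-law Localization}
We call $\mu$ H\"older continuous of order $\rho>0$ if, for some $D<\infty$,
\begin{equation}\label{hol}
\mu([a,b])\leq D(b-a)^\rho\quad\text{for all }a\leq b.
\end{equation}
This forces $\rho\leq1$: cover $[-M,M]$ by $k$ equal intervals and let $k\to\infty$.

In \cite{Shi21} the condition is written as $\mathcal K_\rho(\mu)>0$, where
\begin{equation*}
\mathcal K_\rho(\mu)^{-1}=\inf_{h>0}\ \sup_{0<b-a\leq h}(b-a)^{-\rho}\mu([a,b]).
\end{equation*}
If $0<\kappa<\mathcal K_\rho(\mu)$, the supremum is at most $\kappa^{-1}$ for some $h=h(\kappa,\mu,\rho)$. Then \eqref{hol} holds with $D=\max\{\kappa^{-1},h^{-\rho}\}$.

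\begin{thm}\label{mthm}
Assume \eqref{hol}, and let $0<\gamma<r-d-2d/\rho$. There is $\lambda_0=\lambda_0(D,\rho,\gamma,r,d)$ such that for each $\lambda\geq\lambda_0$ the following hold almost surely.
\begin{itemize}
\item[(i)] $H_\omega$ has pure point spectrum.
\item[(ii)] Every eigenfunction $\psi\in\ell^2(\Z^d)$ satisfies $|\psi(n)|\leq C_\psi(1+|n|)^{-\gamma}$ for all $n$.
\item[(iii)] $\sup_{t\in\R}\sum_{n}|n-x|^{2\gamma}|e^{-itH_\omega}(n,x)|^2<\infty$ for every $x\in\Z^d$.
\end{itemize}
\end{thm}

The main theorem of \cite{Shi21} is a special case.

\begin{cor}\label{shi}
Let $0<\kappa<\mathcal K_\rho(\mu)$ and $r\geq\max\{\frac{100d+23\rho d}{\rho},331d\}$. There is $\lambda_0=\lambda_0(\kappa,\mu,\rho,r,d)$ such that for each $\lambda\geq\lambda_0$, almost surely, $H_\omega$ has pure point spectrum and an orthonormal basis of eigenfunctions, each satisfying $|\psi(n)|\leq|n|^{-r/600}$ for all large $|n|$.
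\end{cor}

\section{Proof of Theorem \ref{cthm}}

Choose $\theta\in(0,1)$ with $\theta(r-d)>\beta$. Fix $x\neq y$ and set
\begin{equation*}
L=|x-y|,\qquad \ell=L^\theta,\qquad \ep=\ell^{d-r}\leq1,\qquad I=[-M-\tau-1,\,M+\tau+1].
\end{equation*}
The cubes $\Lambda_x=\{n:|n-x|\leq L/3\}$ and $\Lambda_y=\{n:|n-y|\leq L/3\}$ are disjoint, and each has $N\leq(2L)^d$ sites. For $E\in\R$, put
\begin{equation*}
g_x(E)=G^\ell_{\Lambda_x}(E+i\ep)\delta_x,\qquad b_x(E)=\sum_{|n-x|>L/3-\ell}|g_x(E)(n)|,
\end{equation*}
and define $g_y$, $b_y$ in the same way. Note that $\|g_x(E)\|,\|g_y(E)\|\leq\ep^{-1}$. We will take $Q(x,y)$ to be a constant multiple of $X+Y$, where
\begin{equation*}
X=\ep\int_I\|g_x(E)\|\,\|g_y(E)\|\,dE,\qquad Y=\frac1\ep\int_I\big(b_x(E)+b_y(E)\big)\,dE .
\end{equation*}
Both are continuous functions of the potential in $\Lambda_x\cup\Lambda_y$, and both are symmetric in $x,y$.

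\medskip
\noindent{\bf Deterministic part}

\begin{lem}\label{red}
There is $C_0=C_0(r,d)\geq1$ such that \eqref{qdom} holds with $Q(x,y)=C_0^2(X+Y)$.
\end{lem}

\begin{proof}
Let $P_E$ be the spectral projection of $H$ onto $[E-\ep,E+\ep]$. It vanishes for $E\notin I$, because $\|H\|\leq M+\tau$. By the spectral theorem and Fubini's theorem, $\int P_E\,dE$ is $2\ep$ times the identity, in the weak sense. Since $B$ commutes with $P_E$,
\begin{equation}\label{win}
|B(x,y)|=\frac1{2\ep}\Big|\int_I\langle P_E\delta_x,BP_E\delta_y\rangle\,dE\Big|
\leq\frac1{2\ep}\int_I\|P_E\delta_x\|\,\|P_E\delta_y\|\,dE .
\end{equation}
Write $g_x=g_x(E)$, and likewise for $b_x,g_y,b_y$. The definition of $g_x$ gives
\begin{equation*}
\delta_x=(H-E-i\ep)g_x-\lambda^{-1}(\T-\T_\ell)g_x-\lambda^{-1}R_{\Z^d\setminus\Lambda_x}\T_\ell\,g_x .
\end{equation*}
Apply $P_E$ to both sides. The first term on the right then has norm at most $2\ep\|g_x\|$. By \eqref{tail}, the second has norm at most $C(r,d)\ep\|g_x\|$. The third has norm at most $\tau b_x$, because $\T_\ell\delta_n$ is supported in $\Lambda_x$ when $|n-x|\leq L/3-\ell$. Thus
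\begin{equation*}
\|P_E\delta_x\|\leq C_0(\ep\|g_x\|+b_x)
\end{equation*}
with $C_0=C_0(r,d)\geq1$, and the same holds at $y$. Using $\|P_E\delta_y\|\leq1$ and then $\ep\|g_x\|\leq1$, we get
\begin{align*}
\|P_E\delta_x\|\,\|P_E\delta_y\|&\leq C_0\ep\|g_x\|\,\|P_E\delta_y\|+C_0b_x\\
&\leq C_0^2\big(\ep^2\|g_x\|\,\|g_y\|+b_x+b_y\big).
\end{align*}
Insert this in \eqref{win}.
\end{proof}

Let $E^x_1\leq\dots\leq E^x_N$ be the eigenvalues of $H^\ell_{\Lambda_x}$, and let $E^y_1\leq\dots\leq E^y_N$ be those of $H^\ell_{\Lambda_y}$. The next lemma says that each cube has to be examined only at the eigenvalues of the other.

\begin{lem}\label{near}
We have
\begin{equation*}
X\leq C(M,r,d)\,\ep\log(2/\ep)\sum_{j=1}^N\big(\|g_y(E^x_j)\|+\|g_x(E^y_j)\|\big).
\end{equation*}
\end{lem}

\begin{proof}
Fix $E\in\R$ and put $z=E+i\ep$. Among all $2N$ eigenvalues, let $a$ be one nearest to $E$. The resolvents $G^\ell_{\Lambda_x}(z)$ and $G^\ell_{\Lambda_y}(z)$ then both have norm at most $|a-z|^{-1}$.

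Suppose $a=E^x_j$. The resolvent identity
\begin{equation*}
g_y(E)=g_y(a)+(E-a)\,G^\ell_{\Lambda_y}(z)\,g_y(a)
\end{equation*}
gives $\|g_y(E)\|\leq2\|g_y(a)\|$. Also $\|g_x(E)\|\leq|a-z|^{-1}$. The case $a=E^y_j$ is symmetric, so in either case
\begin{equation*}
\|g_x(E)\|\,\|g_y(E)\|\leq2\sum_{j=1}^N\left(\frac{\|g_y(E^x_j)\|}{|E^x_j-z|}+\frac{\|g_x(E^y_j)\|}{|E^y_j-z|}\right).
\end{equation*}
Integrate over $E\in I$ and use \eqref{a2}.
\end{proof}

\noindent{\bf Probabilistic part}

\smallskip
It remains to prove \eqref{qmom}. Below, $C$ depends only on $K,s,\beta,M,r,d$. We use repeatedly that $(\sum_ic_i)^s\leq\sum_ic_i^s$ for $c_i\geq0$.

We first estimate $X$. Since $\|g_y(E)\|^s\leq\sum_n|g_y(E)(n)|^s$, property (\textbf{P}) gives $\E\|g_y(E)\|^s\leq K$ for every fixed $E$. The eigenvalue $E^x_j$ depends only on the potential in $\Lambda_x$, and the function $g_y$ depends only on the potential in $\Lambda_y$. Conditioning on the former, we obtain $\E\|g_y(E^x_j)\|^s\leq K$. In the same way $\E\|g_x(E^y_j)\|^s\leq K$. As $\ep=L^{-\theta(r-d)}$ and $\theta(r-d)>\beta$, Lemma \ref{near} yields
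\begin{equation}\label{xb}
\E X^s\leq CN\big(\ep\log(2/\ep)\big)^s\leq CL^{d-s\beta}.
\end{equation}

Next we estimate $Y$. From $|g_x(E)(n)|\leq\ep^{-1}$ we get $|g_x(E)(n)|\leq\ep^{s-1}|g_x(E)(n)|^s$. Every site in the sum defining $b_x$ satisfies $|n-x|/\ell>L/(3\ell)-1$. Hence (\textbf{P}) gives
\begin{equation*}
\E\,b_x(E)\leq K\ep^{s-1}e^{1-L/(3\ell)},
\end{equation*}
and the same holds for $b_y$. By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{yb}
\E Y^s\leq(\E Y)^s\leq C\big(\ep^{-2}e^{-L^{1-\theta}/3}\big)^s\leq CL^{d-s\beta}.
\end{equation}
The last step holds because $\ep^{-1}$ is a fixed power of $L$ and $\theta<1$. Since $Q(x,y)^s\leq C_0^{2s}(X^s+Y^s)$, the bounds \eqref{xb} and \eqref{yb} prove \eqref{qmom}. \qed

\section{Validity of (\textbf{P})}

This is the only place where the regularity of $\mu$ and the size of $\lambda$ are used. For $0<s<\rho$, the bound \eqref{a3} reads
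\begin{equation}\label{apr}
\sup_{w\in\C}\int|v-w|^{-s}\,d\mu(v)\leq C_s:=1+\frac{2^\rho Ds}{\rho-s}.
\end{equation}

\begin{lem}\label{fm}
Assume \eqref{hol} and $d/r<s<\rho$. If
\begin{equation}\label{lam}
\lambda^s\geq2eC_s\sum_{n\neq0}|n|^{-rs},
\end{equation}
then {\rm(\textbf{P})} holds with $K=2C_s$.
\end{lem}

\begin{proof}
Fix $\ell$ and $z$, write $G_\Lambda=G^\ell_\Lambda(z)$, and set
\begin{equation*}
F_\Lambda(x)=\sum_{n\in\Lambda}e^{|n-x|/\ell}|G_\Lambda(n,x)|^s .
\end{equation*}
We prove $\E F_\Lambda(x)\leq2C_s$ by induction on the number of sites in $\Lambda$. Let $\Lambda'=\Lambda\setminus\{x\}$. If $\Lambda'=\emptyset$, all sums over $\Lambda'$ below are zero, and the argument gives the base case.

The vector $u=G_\Lambda\delta_x$ solves $(H^\ell_\Lambda-z)u=\delta_x$. The equations at the sites of $\Lambda'$ give
\begin{equation}\label{dep}
u(n)=-\lambda^{-1}u(x)\sum_{m\in\Lambda'}G_{\Lambda'}(n,m)\T_\ell(m,x),\qquad n\in\Lambda'.
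\end{equation}
Substituting this in the equation at $x$, we find $u(x)=(V(x)-w)^{-1}$, where
\begin{equation*}
w=z+\lambda^{-2}\sum_{n,m\in\Lambda'}\T_\ell(x,n)G_{\Lambda'}(n,m)\T_\ell(m,x).
\end{equation*}
Only sites $m$ with $|m-x|\leq\ell$ contribute to \eqref{dep}, and for these $e^{|n-x|/\ell}\leq e\cdot e^{|n-m|/\ell}$. Therefore
\begin{equation*}
F_\Lambda(x)\leq|V(x)-w|^{-s}\Big(1+e\lambda^{-s}\sum_{m\in\Lambda'}|m-x|^{-rs}F_{\Lambda'}(m)\Big).
\end{equation*}
Neither $w$ nor $F_{\Lambda'}(m)$ depends on $V(x)$. Integrate first over $V(x)$ using \eqref{apr}, and then over the other variables using the induction hypothesis. By \eqref{lam},
\begin{equation*}
\E F_\Lambda(x)\leq C_s\Big(1+2eC_s\lambda^{-s}\sum_{n\neq0}|n|^{-rs}\Big)\leq2C_s .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{mthm}}

We recall Wiener's theorem (see \cite[Chapter 5]{Tes09}): if $\nu$ is a finite complex Borel measure on $\R$ without atoms, then
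\begin{equation*}
\lim_{T\to\infty}\frac1T\int_0^T\Big|\int e^{-itE}\,d\nu(E)\Big|^2dt=0 .
\end{equation*}

\begin{proof}[\bf Proof of Theorem \ref{mthm}]
Since $\gamma<r-d-2d/\rho$, we can choose $0<s<\rho$ and $\beta<r-d$ with
\begin{equation*}
s(\beta-\gamma)>2d .
\end{equation*}
In particular $s<1$, $\beta>0$ and $rs>d$. Let $\lambda_0\geq1$ give equality in \eqref{lam}, and let $\lambda\geq\lambda_0$. By Lemma \ref{fm}, Theorem \ref{cthm} applies. Put
\begin{equation*}
W_x=\sum_{n\neq x}\big(|n-x|^\gamma Q(n,x)\big)^s .
\end{equation*}
By \eqref{qmom}, $\E W_x\leq C\sum_{n\neq0}|n|^{d-s(\beta-\gamma)}<\infty$. So almost surely $W_x<\infty$ for all $x\in\Z^d$. Fix such an $\omega$. As $s<2$, we have
\begin{equation}\label{sum}
\sum_{n\neq x}|n-x|^{2\gamma}Q(n,x)^2\leq W_x^{2/s}<\infty\qquad\text{for all }x .
\end{equation}

(i) Let $P_c$ be the projection onto the continuous subspace of $H$. For every $x$ and $T>0$, unitarity gives
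\begin{equation*}
\|P_c\delta_x\|^2=\sum_{n\in\Z^d}\frac1T\int_0^T|(e^{-itH}P_c)(n,x)|^2\,dt .
\end{equation*}
By Wiener's theorem, each term tends to $0$ as $T\to\infty$. By \eqref{qdom} with $B=e^{-itH}P_c$, each term with $n\neq x$ is at most $Q(n,x)^2$, which is summable by \eqref{sum}. Dominated convergence gives $P_c\delta_x=0$ for all $x$. Hence $P_c=0$.

(ii) Let $\psi$ be a normalized eigenfunction, and pick $x$ with $\psi(x)\neq0$. The projection $B=\langle\psi,\cdot\rangle\psi$ commutes with $H$. By \eqref{qdom},
\begin{equation*}
|\psi(n)|\,|\psi(x)|\leq Q(n,x)\leq W_x^{1/s}|n-x|^{-\gamma}\qquad\text{for }n\neq x .
\end{equation*}

(iii) Combine \eqref{sum} with \eqref{qdom} for $B=e^{-itH}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{shi}]
As noted in \S2, \eqref{hol} holds with $D=D(\kappa,\mu,\rho)$, and $\rho\leq1$. From $r\geq100d/\rho$ we get $d+2d/\rho\leq3d/\rho\leq3r/100$. So Theorem \ref{mthm} applies with $\gamma=r/2$. By (i) there is an orthonormal basis of eigenfunctions. By (ii), each of them satisfies $|\psi(n)|\leq C_\psi(1+|n|)^{-r/2}\leq|n|^{-r/600}$ for all large $|n|$.
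\end{proof}

\appendix
\section{}

\begin{lem}
Let $r>d$, $\ell\geq1$, $a\in\R$ and $0<\ep\leq1$, and let $I$ be an interval with $|I|\geq2$. Let $\mu$ satisfy \eqref{hol}, and let $0<s<\rho$ and $w\in\C$. Then
\begin{align}
\label{a1}\sum_{|n|>\ell}|n|^{-r}&\leq C(r,d)\,\ell^{d-r},\\
\label{a2}\int_I\frac{dE}{|a-E-i\ep|}&\leq2+2\log\frac{|I|}{2\ep},\\
\label{a3}\int|v-w|^{-s}\,d\mu(v)&\leq1+\frac{2^\rho Ds}{\rho-s}.
\end{align}
\end{lem}

\begin{proof}
At most $2d(3j)^{d-1}$ sites have $|n|=j\geq1$, so \eqref{a1} follows by comparison with an integral. The left side of \eqref{a2} is largest when $a$ is the midpoint of $I$, and is then at most $2\int_0^{|I|/2}\min\{\ep^{-1},u^{-1}\}\,du$. The left side of \eqref{a3} equals
\begin{equation*}
\int_0^\infty\mu\{v:|v-w|<u^{-1/s}\}\,du\leq1+2^\rho D\int_1^\infty u^{-\rho/s}\,du .\qedhere
\end{equation*}
\end{proof}

\end{document}
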